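\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Gm}{\Gamma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of Lipschitz stability for a Schr\"odinger inverse problem with an interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Baudouin and Mercado. If the main coefficient of a Schr\"odinger equation is piecewise constant, and larger inside a strongly convex interface than outside, then one Neumann measurement determines a stationary potential with Lipschitz stability. The original proof combines two Carleman estimates with two large parameters in order to remove the critical points of the weights. We use one weight and one large parameter, and we handle the critical point with Heisenberg's inequality. All the spatial computations reduce to one divergence identity, whose interface term has the right sign pointwise.
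\end{abstract}

\section{Introduction}

Carleman estimates have been the main tool for inverse problems with a single measurement since the work of \textsc{Bukhgeim} and \textsc{Klibanov} \cite{BK}. For the Schr\"odinger equation with constant main coefficient, \textsc{Baudouin} and \textsc{Puel} \cite{BP} proved Lipschitz stability for the potential. See also \cite{MOR} for weights with weaker convexity and \cite{YY} for weights that are regular in time.

When the main coefficient jumps across an interface, the sign of the jump matters, as it already does in the multiplier method of \textsc{Lions} \cite{Li} for transmission waves. A recent development of that method, concerning observability, is \cite{EIMO}. \textsc{Baudouin}, \textsc{Mercado} and \textsc{Osses} \cite{BMO} built a Carleman weight for the planar transmission wave equation from the gauge function of the inner domain. \textsc{Baudouin} and \textsc{Mercado} \cite{BM} extended the construction to the Schr\"odinger equation in every dimension, and obtained the theorem that we prove again here. We know of no other proof of it. The closest later work is \cite{BIMO}, which treats waves with variable jumps by a one-parameter estimate.

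A weight that is constant on the interface must have a critical point inside. In each of \cite{BMO,BM,BIMO} the weight is cut off near that point, and the resulting error is absorbed by a second estimate centred elsewhere. In other settings, however, nondegenerate critical points are known to be admissible. They occur in the elliptic Carleman estimates of \cite{IUY} and \cite[Section~3]{GT}, and in the Gaussian weights used for Schr\"odinger evolutions by \textsc{Escauriaza}, \textsc{Kenig}, \textsc{Ponce} and \textsc{Vega} \cite{EKPV}. We bring this idea to the transmission problem.

\subsection{Setting and main result}

Let $T>0$ and $N\ge2$. Let $\Om\subset\RR^N$ be a bounded domain with $C^2$ boundary $\Gm$, and let $\Om_1$ be a domain with $C^3$ boundary $\Gm_1$ such that $\overline{\Om}_1\subset\Om$. This is the regularity required in \cite[Sections~1.1 and~2.3]{BM}. The outward unit normals of $\Om$ and $\Om_1$ are $\nu$ and $n$. We call $\Om_1$ \emph{strongly convex} if it is convex and all principal curvatures of $\Gm_1$ are positive. Put $\Om_2=\Om\setminus\overline{\Om}_1$, and let $a$ be equal to a constant $a_j>0$ on $\Om_j$. A prime denotes a time derivative.

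Given $y_0\in L^2(\Om)$ and $h\in L^2(\Gm\times(0,T))$, write $y(p)$ for the weak (transposition) solution of
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
iy'+\Div(a\nabla y)+p(x)y=0&\text{in }\Om\times(0,T),\\
y=h&\text{on }\Gm\times(0,T),\\
y(0)=y_0&\text{in }\Om.
\end{array}\right.
\end{equation}
Potentials are real valued, as they are in \cite{BM} (see the reflection argument in Section~3 there). The following statement contains \cite[Theorem~1]{BM}.

\begin{Thm}\label{main}
Let $\Om_1$ be strongly convex and $a_1\ge a_2>0$. Let $p\in L^\infty(\Om)$ and let $\mathcal U\subset L^\infty(\Om)$ be bounded. Suppose that $y_0$ is real valued or purely imaginary, and that
$$|y_0|\ge r>0\ \text{ a.e. in }\Om,\qquad y(p)\in H^1(0,T;L^\infty(\Om)).$$
Then there is $C>0$ such that, for all $q\in\mathcal U$,
\begin{equation}\label{stab}
\|p-q\|_{L^2(\Om)}\le C\,\big\|a_2\partial_\nu y(p)-a_2\partial_\nu y(q)\big\|_{H^1(0,T;L^2(\Gm))}.
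\end{equation}
\end{Thm}

The right-hand side is understood to be $+\infty$ if the difference of the fluxes is not in $H^1(0,T;L^2(\Gm))$. The constant depends only on $\Om$, $a$, $T$, $r$, and on bounds for $\mathcal U$ in $L^\infty(\Om)$ and for $y(p)$ in $H^1(0,T;L^\infty(\Om))$.

The idea is to use the weight $\rho(x)/a(x)-\beta t^2$, where $\rho$ vanishes on $\Gm_1$ and has a positive definite Hessian on the whole of $\overline\Om$. Rescaling a convex function on each side of the interface, so that it satisfies the transmission conditions, is the idea of \cite{BMO,BM}, and a term $-\beta t^2$ is customary for waves, as in \cite{BIMO}. The proof is simpler than that of \cite{BM} for three reasons.
\begin{itemize}
\item Heisenberg's inequality gives positivity across the critical point of $\rho$. No second weight is needed, and hence no comparison between weights.
\item We do not convexify the weight with a second large parameter. The skew-symmetric part of the conjugated operator then does not involve $a$ at all. In place of the ten interface integrals of \cite{BM}, five of which must be absorbed, there is one expression that is monotone in $a$.
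\item Space and time separate in the weight, so that the only substantial inequality is a stationary one.
\end{itemize}
Our Carleman estimate gains $s^2$ where that of \cite{BM} gains $s^3$. Thus we do not recover their estimate, but the extra power is not needed for Theorem~\ref{main}.

We quote two textbook facts about the direct problem. Let $A=\Div(a\nabla\,\cdot\,)$, which is self-adjoint in $L^2(\Om)$ on the domain $\D=\{w\in H^1_0(\Om):Aw\in L^2(\Om)\}$. Write $w_j$ for the restriction of $w$ to $\Om_j$.
\begin{itemize}
\item[(F1)] A function $w\in H^1_0(\Om)$ lies in $\D$ if and only if $w_j\in H^2(\Om_j)$ for $j=1,2$ and $a_1\partial_nw_1=a_2\partial_nw_2$ on $\Gm_1$. The graph norm of $\D$ is equivalent to $\|w_1\|_{H^2}+\|w_2\|_{H^2}$. See \cite[Theorems~4.18 and~4.20]{McL}.
\item[(F2)] If $q\in L^\infty(\Om)$ and $F\in H^1(0,T;L^2(\Om))$, then the solution of $iu'+Au+qu=F$, $u(0)=0$, is
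$$u(t)=-i\int_0^te^{i\tau(A+q)}F(t-\tau)\,d\tau,$$
and it belongs to $C^1([0,T];L^2(\Om))\cap C([0,T];\D)$. See \cite[Section~4.1]{CH}.
\end{itemize}

Section~\ref{sec2} proves the Carleman estimate and constructs $\rho$. Section~\ref{sec3} deduces Theorem~\ref{main}.

\section{A global Carleman estimate with one weight}\label{sec2}

Suppose that a real function $\rho\in C^3(\overline\Om)$ satisfies
\begin{gather}
\rho=0\quad\text{and}\quad\partial_n\rho>0\qquad\text{on }\Gm_1,\tag{$H_1$}\\
D^2\rho\ge\kappa I\quad\text{on }\overline\Om,\quad\text{for some }\kappa>0.\tag{$H_2$}
\end{gather}
Lemma~\ref{weight} below provides such a function when $\Om_1$ is strongly convex. For a fixed $\beta>0$ put
$$X=\nabla\rho,\qquad\psi=\frac{\rho}{a},\qquad\varphi(x,t)=\psi(x)-\beta t^2,\qquad L=i\partial_t+A,$$
and
$$Q=\Om\times(-T,T),\qquad\Gm_+=\{x\in\Gm:X\cdot\nu>0\},\qquad\Sigma_+=\Gm_+\times(-T,T).$$
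The inner product and norm of $L^2(\Om)$ are $(w,z)=\int_\Om w\bar z$ and $\|w\|$. The $L^2$ norm over any other set carries that set as a subscript. The positive constants $c$ and $C$ may change from line to line, and never depend on the parameter $s$ or on the function being estimated.

\begin{Thm}\label{carl}
Assume $(H_1)$, $(H_2)$ and $a_1\ge a_2$. There are $C,s_0>0$ such that
\begin{equation}\label{C}
s\|e^{s\psi}v(0)\|^2+s^2\|e^{s\varphi}v\|_Q^2\le C\|e^{s\varphi}Lv\|_Q^2+Cs\|e^{s\varphi}\partial_\nu v\|_{\Sigma_+}^2
\end{equation}
for all $s\ge s_0$ and all $v\in C^1_c((-T,T);\D)$.
\end{Thm}

\subsection{A divergence identity}

By $(H_1)$ the function $\psi$ is continuous across $\Gm_1$, and so is $a\nabla\psi=X$. Since $a\nabla(e^{\pm s\psi}w)=e^{\pm s\psi}(a\nabla w\pm swX)$, it follows from (F1) that multiplication by $e^{\pm s\psi}$ is bounded on $\D$. Taking the divergence gives
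\begin{equation}\label{conj}
e^{s\psi}A(e^{-s\psi}w)=Sw-sBw,\qquad w\in\D,
\end{equation}
where
$$Sw=Aw+\frac{s^2}{a}|X|^2w,\qquad Bw=2X\cdot\nabla w+(\Delta\rho)w.$$
The operator $S$ is symmetric on $\D$. The operator $B$ is skew-symmetric on $H^1_0(\Om)$, because $\bar z\,Bw+w\,\overline{Bz}=2\Div(w\bar zX)$.

Let $w\in\D$. In each $\Om_j$ the product rule gives
\begin{align*}
\Div\big(\re(\overline{Bw}\,\nabla w)-|\nabla w|^2X\big)
&=\re(\Delta w\,\overline{Bw})+2D^2\rho(\nabla w,\nabla\bar w)\\
&\qquad+\re(\bar w\,\nabla\Delta\rho\cdot\nabla w),\\
\Div\big(|X|^2|w|^2X\big)&=|X|^2\re(w\,\overline{Bw})+2D^2\rho(X,X)|w|^2.
\end{align*}
Multiply the first equality by $a$ and the second by $s^2/a$, and add. We obtain the Rellich-type identity $\Div J=\re(Sw\,\overline{Bw})+E$, with
\begin{align*}
J&=a\re(\overline{Bw}\,\nabla w)-a|\nabla w|^2X+\frac{s^2}{a}|X|^2|w|^2X,\\
E&=2aD^2\rho(\nabla w,\nabla\bar w)+\frac{2s^2}{a}D^2\rho(X,X)|w|^2+a\re(\bar w\,\nabla\Delta\rho\cdot\nabla w).
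\end{align*}
By (F1) we have $J_j\in W^{1,1}(\Om_j)$, so the divergence theorem applies in $\Om_1$ and $\Om_2$. It yields
\begin{equation}\label{rellich}
-\re(Sw,Bw)=\int_\Om E\,dx-\int_\Gm J\cdot\nu\,d\sigma+\int_{\Gm_1}(J_2-J_1)\cdot n\,d\sigma.
\end{equation}

\subsection{Proof of the Carleman estimate}

We bound the three terms of \eqref{rellich} from below, and then restore the time variable.

\subsubsection{The interior term}

By $(H_2)$ and Young's inequality,
$$E\ge c\big(|\nabla w|^2+s^2|X|^2|w|^2\big)-C|w|^2.$$
The field $X$ vanishes at the minimum of $\rho$. However, $\Div X=\Delta\rho\ge N\kappa$ everywhere, and the usual proof of Heisenberg's inequality gives
$$N\kappa s\|w\|^2\le s\int_\Om(\Div X)|w|^2=-2s\re\int_\Om\bar w\,X\cdot\nabla w\le\|\nabla w\|^2+s^2\|wX\|^2.$$
Hence $\int_\Om E\,dx\ge(cs-C)\|w\|^2$.

\subsubsection{The boundary term}

On $\Gm$ we have $w=0$ and $\nabla w=(\partial_\nu w)\nu$. Therefore $J\cdot\nu=a_2(X\cdot\nu)|\partial_\nu w|^2$, and $\int_\Gm J\cdot\nu\,d\sigma\le C\|\partial_\nu w\|_{\Gm_+}^2$.

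\subsubsection{The interface term}

On $\Gm_1$ we have $X=|X|n$ by $(H_1)$. The trace of $w$, its tangential gradient $\nabla_{\rm tan}w$ and the flux $m=a_j\partial_nw_j$ are the same from both sides, and so are $X$ and $\Delta\rho$. In terms of these quantities,
$$J_j\cdot n=|X|\left(\frac{|m|^2+s^2|X|^2|w|^2}{a_j}-a_j|\nabla_{\rm tan}w|^2\right)+\Delta\rho\,\re(\bar w\,m).$$
This is a nonincreasing function of $a_j$. Since $a_1\ge a_2$, we get $(J_2-J_1)\cdot n\ge0$.

\subsubsection{Conclusion}

Inserting the three bounds in \eqref{rellich}, we obtain
\begin{equation}\label{stat}
-\re(Sw,Bw)\ge(cs-C)\|w\|^2-C\|\partial_\nu w\|_{\Gm_+}^2,\qquad w\in\D,\ s>0.
\end{equation}

Now let $v\in C_c^1((-T,T);\D)$ and $w=e^{s\varphi}v$. By \eqref{conj},
$$e^{s\varphi}Lv=P_1w+P_2w,\qquad P_1w=iw'+Sw,\qquad P_2w=s(2i\beta tw-Bw).$$
The symmetry of $S$ gives $\re(Sw,iw)=0$, and the skew-symmetry of $B$ gives $2\re(iw',Bw)=\frac{d}{dt}(iw,Bw)$. Thus
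$$\re(P_1w,P_2w)=s\beta t\,\frac{d}{dt}\|w\|^2-\frac s2\,\frac{d}{dt}(iw,Bw)-s\re(Sw,Bw).$$
Integrating in time and using \eqref{stat}, we find
$$\re\int_{-T}^T(P_1w,P_2w)\,dt\ge s(cs-C-\beta)\|w\|_Q^2-Cs\|\partial_\nu w\|_{\Sigma_+}^2.$$
We expand $\|P_1w+P_2w\|_Q^2$ and discard $\|P_2w\|_Q^2$. For large $s$ this gives
\begin{equation}\label{P1}
\|P_1w\|_Q^2+s^2\|w\|_Q^2\le C\|e^{s\varphi}Lv\|_Q^2+Cs\|\partial_\nu w\|_{\Sigma_+}^2.
\end{equation}
Finally, as in \cite{BP}, the identity $\frac{d}{dt}\|w\|^2=2\im(P_1w,w)$ shows that
$$s\|w(0)\|^2=2s\im\int_{-T}^0(P_1w,w)\,dt\le\|P_1w\|_Q^2+s^2\|w\|_Q^2.$$
Since $w(0)=e^{s\psi}v(0)$, and $\partial_\nu w=e^{s\varphi}\partial_\nu v$ on $\Gm$, this and \eqref{P1} prove Theorem~\ref{carl}.\qed

\subsection{Construction of the weight}

The existence of a strongly convex defining function is classical. We include a proof.

\begin{Lem}\label{weight}
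If $\Om_1$ is strongly convex, there is $\rho\in C^3(\overline\Om)$ satisfying $(H_1)$ and $(H_2)$.
\end{Lem}

\begin{proof}
Place the origin in $\Om_1$ and let $\mu(x)=\inf\{\lambda>0:x\in\lambda\Om_1\}$ be the gauge function. It is convex and positively homogeneous of degree one, and $\Gm_1=\{\mu=1\}$. Since $x\cdot n>0$ on $\Gm_1$, the implicit function theorem shows that $\mu$ is $C^3$ away from $0$, and $\nabla\mu=|\nabla\mu|n\ne0$ on $\Gm_1$. The derivatives of $\mu^4$ of order $k\le3$ are $O(|x|^{4-k})$, so $\mu^4\in C^3(\RR^N)$.

At a point of $\Gm_1$, and for $\xi\in\RR^N\setminus\{0\}$,
$$D^2(\mu^4)(\xi,\xi)=4D^2\mu(\xi,\xi)+12(\nabla\mu\cdot\xi)^2.$$
Both terms are nonnegative, and the second is positive unless $\xi$ is tangent to $\Gm_1$. For tangent $\xi$ we have $D^2\mu(\xi,\xi)=|\nabla\mu|\,\xi\cdot dn(\xi)>0$, because the principal curvatures are positive. By homogeneity, $D^2(\mu^4)$ is positive definite at every $x\ne0$.

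Choose $\eta\in C_c^\infty(\Om_1)$ equal to $1$ on an open ball $\omega$ centred at $0$, and put
$$\rho=\mu^4-1+\delta\,\eta(x)|x|^2,\qquad\delta>0.$$
Then $(H_1)$ holds, and $D^2\rho\ge2\delta I$ on $\omega$. On the compact set $\overline\Om\setminus\omega$ we have $D^2\rho\ge(c-C\delta)I$, with $c$ and $C$ independent of $\delta$. So $(H_2)$ holds for small $\delta$.
\end{proof}

\section{Stability of the inverse problem}\label{sec3}

We first treat the inverse source problem for
\begin{equation}\label{lin}
iu'+Au+qu=f(x)R(x,t),\quad 0<t<T,\qquad u(0)=0,
\end{equation}
with $u$ given by (F2). The argument is that of Bukhgeim and Klibanov. The reflection in time is taken from \cite{BP,BM}, and the use of an energy bound to absorb a time cut-off follows \cite{IY}.

\begin{Thm}\label{source}
Let $\Om_1$ be strongly convex and $a_1\ge a_2>0$. Let $f\in L^2(\Om)$, $q$ and $R(0)$ be real valued, and assume that
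$$\|q\|_{L^\infty(\Om)}\le M,\qquad\|R\|_{H^1(0,T;L^\infty(\Om))}\le M,\qquad|R(0)|\ge r>0\ \text{ a.e.}$$
There is $C=C(\Om,a,T,M,r)$ such that, if $\partial_\nu u\in H^1(0,T;L^2(\Gm_+))$, then
$$\|f\|\le C\|(\partial_\nu u)'\|_{\Gm_+\times(0,T)}.$$
\end{Thm}

\begin{proof}
\emph{Step 1: differentiation and reflection.} Put $v=u'$ and $g=(\partial_\nu u)'$. Differentiating the formula in (F2), we get
$$v(t)=-ie^{it(A+q)}\big(fR(0)\big)-i\int_0^te^{i\tau(A+q)}\big(fR'(t-\tau)\big)\,d\tau.$$
The group is unitary, so
\begin{equation}\label{energy}
v(0)=-ifR(0),\qquad\|v(t)\|\le C\|f\|.
\end{equation}
Extend $u$ and $R$ to negative times by $u(-t)=\overline{u(t)}$ and $R(-t)=\overline{R(t)}$. Then $v(-t)=-\overline{v(t)}$. None of $u$, $v$, $R$ jumps at $t=0$, because $u(0)=0$, $v(0)$ is purely imaginary and $R(0)$ is real. Hence
\begin{gather*}
u\in C^1([-T,T];L^2(\Om))\cap C([-T,T];\D),\\
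R\in H^1(-T,T;L^\infty(\Om)),\qquad\partial_\nu u\in H^1(-T,T;L^2(\Gm_+)).
\end{gather*}
As $f$ and $q$ are real, $Lu=fR-qu$ holds on $(-T,T)$. The bound \eqref{energy} also holds there, and $\|g\|_{\Sigma_+}^2=2\|g\|_{\Gm_+\times(0,T)}^2$.

\medskip
\emph{Step 2: the Carleman estimate.} Take $\rho$ from Lemma~\ref{weight} and set $\beta=4T^{-2}(\max\psi-\min\psi)$, the extrema being over $\overline\Om$. Then
\begin{equation}\label{phi}
\varphi\le\psi\ \text{ in }Q,\qquad\varphi\le\min\psi\ \text{ for }|t|\ge T/2.
\end{equation}
Fix $\chi\in C_c^\infty(-T,T)$ with $0\le\chi\le1$ and $\chi=1$ on $[-T/2,T/2]$.

Let $\zeta_\eps$ be a mollifier in time and put $v_\eps=\zeta_\eps*v=\zeta_\eps'*u$. For small $\eps$, this is a smooth $\D$-valued function near the support of $\chi$. Since $A$ does not depend on $t$, we have
$$L(\chi v_\eps)=\chi\,\zeta_\eps*(fR'-qv)+i\chi'v_\eps,\qquad\partial_\nu(\chi v_\eps)=\chi\,\zeta_\eps*g\ \text{ on }\Sigma_+.$$
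Apply \eqref{C} to $\chi v_\eps$ and let $\eps\to0$ with $s$ fixed. The two expressions above converge in $L^2(Q)$ and $L^2(\Sigma_+)$ respectively, and $\chi v_\eps\to\chi v$ in $C([-T,T];L^2(\Om))$. We obtain
\begin{multline}\label{applied}
s\|e^{s\psi}fR(0)\|^2+s^2\|e^{s\varphi}\chi v\|_Q^2\\
\le C\big\|e^{s\varphi}(\chi fR'-q\chi v+i\chi'v)\big\|_Q^2+Cs\|e^{s\varphi}g\|_{\Sigma_+}^2.
\end{multline}

\emph{Step 3: absorption.} By \eqref{phi} and \eqref{energy},
$$\|e^{s\varphi}\chi fR'\|_Q\le C\|e^{s\psi}f\|,\qquad
\|e^{s\varphi}\chi'v\|_Q\le Ce^{s\min\psi}\|f\|\le C\|e^{s\psi}f\|.$$
Since $|R(0)|\ge r$ and $|q|\le M$, inequality \eqref{applied} gives
$$(r^2s-C)\|e^{s\psi}f\|^2+(s^2-C)\|e^{s\varphi}\chi v\|_Q^2\le Cs\|e^{s\varphi}g\|_{\Sigma_+}^2.$$
Fix $s\ge s_0$ so large that both coefficients on the left are at least $1$. This choice depends only on $\Om$, $a$, $T$, $M$ and $r$. The weights are now bounded above and below by positive constants, and $\|f\|\le C\|g\|_{\Sigma_+}$ follows.
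\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After multiplying $y_0$, $h$ and the solutions by $i$ if necessary, we may assume that $y_0$ is real. Let $q\in\mathcal U$, put $f=p-q$ and $R=y(p)$, and let $u$ solve \eqref{lin}. Then $y(p)+u$ solves \eqref{eq} with potential $q$, so $u=y(q)-y(p)$ by uniqueness. We may assume that the right-hand side of \eqref{stab} is finite. Since $R(0)=y_0$, Theorem~\ref{source} applies, with $M$ independent of $q\in\mathcal U$, and gives \eqref{stab}.
\end{proof}

\begin{rem}
The proof uses the measurement only on $\Gm_+=\{x\in\Gm:\nabla\mu\cdot\nu>0\}$, where $\mu$ is the gauge function of $\Om_1$ with respect to any one of its points. So $\Gm$ may be replaced by $\Gm_+$ in \eqref{stab}, with a constant that also depends on that point.
\end{rem}

\end{document}
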